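\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
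\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Cluster identities in the HOMFLYPT skein]{Cluster dilogarithm identities and quiver integration in the HOMFLYPT skein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum dilogarithm identities of cluster theory hold in the HOMFLYPT skein algebra of a surface, whenever the mutations involved can be carried out on embedded curves. If one reddening sequence can be so carried out, then every mutation sequence can, and the whole exchange graph lifts to the skein.

We also lift Reineke's integration map. Every representation of a quiver over a finite field determines a skein element, compatibly with Harder--Narasimhan filtrations. Exceptional representations of acyclic quivers give skein dilogarithms of simple closed curves.
\end{abstract}

\maketitle

\section{Introduction}

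Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, and not a sphere. Its HOMFLYPT skein algebra $Sk(\Sigma)$ is spanned over $\mathcal R=\Q[a^{\pm1},s^{\pm1},(s^k-s^{-k})^{-1}:k\ge1]$ by framed oriented links in $\Sigma\times[0,1]$, with the relations
\[
L_+-L_-=(s-s^{-1})L_0,\qquad (\text{positive curl})=a,\qquad \bigcirc=\frac{a-a^{-1}}{s-s^{-1}}.
\]
The product $uv$ places $u$ above $v$, and $q=s^2$. Imposing also $L_+=sL_0$ and $a=s$ gives the linking skein $Lk(\Sigma)$, which is the quantum torus of $H_1(\Sigma)$.

An oriented simple closed curve $C$ carries a series $\E(tC)\in Sk(\Sigma)[[t]]$, the skein dilogarithm, which counts multiple covers of a holomorphic disk bounded by $C$ \cite{ES}. Scharitzer and Shende showed that, under suitable hypotheses, Legendrian disk surgery conjugates skein-valued curve counts by $\E$ \cite{SS}. Hu, Schrader and Zaslow found the same transformation algebraically \cite{HSZ}. In $Lk(\Sigma)$ it becomes the $q$-cluster transformation of \cite{FG}.

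For there to be a skein-valued cluster theory, these transformations must satisfy the relations that their specializations do. This is far from automatic: $Lk$ sees only the homology class of a curve, whereas $Sk$ sees its homotopy class and quantizes local systems of all ranks at once. The pentagon relation was left open in \cite{SS} and proved by Nakamura \cite{Nak} and Hu \cite{Hu}. Scharitzer extended it to the linearly oriented $A_n$ quiver \cite{Sch}.

\vspace{2mm}
Our main result is that all the relations lift. Curves $C_1,\dots,C_n$ determine the exchange matrix $(C_i\cdot C_j)$. Mutation at $C_k$ reverses $C_k$ and Dehn twists some of the other curves around it. We call the mutation \emph{coherent} if each $C_j$ can be isotoped to cross $C_k$ in one direction only. This is the condition under which disk surgery keeps the curves embedded \cite{STW}. A sequence $S$ of mutations, with a generic linear form $\lambda$ fixing the completion, gives a product
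\begin{equation}\label{product}
\Phi_S=\E(y^{d_\ell}D_\ell)^{\epsilon_\ell}\cdots\E(y^{d_1}D_1)^{\epsilon_1}.
\end{equation}
The $D_t$ are the curves at which one mutates, and $y=(y_1,\dots,y_n)$ are principal coefficients; see Section \ref{sec:mutation}. The \emph{support} of a series is the set of $d\in\Z^n$ for which $y^d$ has nonzero coefficient. Our cones contain $0$ and need not be closed.

\begin{theorem}\label{main}
Let $S$ and $S'$ be coherent mutation sequences starting at the same curves.
\begin{enumerate}
\item Every convex cone containing the support of $\Phi_S|_{Lk}$ contains the support of $\Phi_S$.
\item If $\Phi_S|_{Lk}=\Phi_{S'}|_{Lk}$, then $\Phi_S=\Phi_{S'}$.
\item If $S$ and $S'$ end at the same cluster seed, then $\Phi_S=\Phi_{S'}$.
\end{enumerate}
\end{theorem}

Loops in an exchange graph need not be generated by squares and pentagons \cite[\S9]{FST}, and the proof uses no presentation of them. We instead pass to the $\mathfrak{gl}_N$ skein, where there are analogues of $F$-polynomials, and show that their Newton polytopes are $N$ times those for $N=1$. The same fact allows coherence to be checked on a single sequence.

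\begin{theorem}\label{reddening}
If $C_1,\dots,C_n$ admit one coherent reddening sequence, then every mutation sequence is coherent. In this case, for positive $\lambda$, both $\Phi_S$ and the isotopy classes of the final curves depend only on the cluster seed at which $S$ ends.
\end{theorem}

\vspace{2mm}
Mutations account for only part of wall-crossing in the sense of \cite{KS}. For quivers, the rest is governed by Reineke's integration map to the quantum torus \cite{Rei03,Rei10}. We lift this map too.

Let the $C_i$ now be immersed oriented closed curves in general position. Form a quiver $Q$ with a vertex for each curve and an arrow for each double point. The arrow goes from the first branch to the second, when the branches are ordered so as to orient $\Sigma$ positively. Every finite quiver arises this way, loops and 2-cycles included. To a representation $M$ of $Q$ over $\F_q$ we assign an explicit element $\I(M)\in Sk(\Sigma)|_{s=\sqrt q}$. For a class $\mathcal A$ of representations, closed under isomorphism, put
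\[
Z(\mathcal A)=\sum_{[M]\in\mathcal A}\frac{s^{\sum d_i^2}}{|\Aut M|}\,\I(M)\,y^d,\qquad d=\dim M .
\]
Write $\mathcal A*\mathcal B$ for the class of extensions with subobject in $\mathcal A$ and quotient in $\mathcal B$, and $Y^d$ for $y^d$ times the normalized monomial of class $\sum d_i[C_i]$ in $Lk(\Sigma)$.

\begin{theorem}\label{integration}
The series $Z$ have the following properties.
\begin{enumerate}
\item $Z(\mathcal A)|_{Lk}$ is Reineke's integral $\sum s^{\chi(d,d)}Y^d/|\Aut M|$, where $\chi$ is the Euler form.
\item $Z(\rep Q)$ is obtained by making every double point a positive crossing and inserting $\E$, with variable $y_i$, along the $i$-th component.
\item If $\Hom(\mathcal A,\mathcal B)=0$, then $Z(\mathcal A*\mathcal B)=Z(\mathcal B)Z(\mathcal A)$. This remains true if each $M$ is weighted by $\psi(\tr w(M))$, for a polynomial potential $w$ and an additive character $\psi$ of $\F_q$.
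\end{enumerate}
\end{theorem}

The three theorems meet for acyclic quivers, where we show that each exceptional representation contributes the skein dilogarithm of a simple closed curve (Theorem \ref{acyclic}). In particular Reineke's identities hold in the skein for every Dynkin type, orientation and generic stability condition.

\begin{remark}
Several ideas are borrowed. The pentagon was tested in the $\mathfrak{gl}_N$ skeins in \cite{HSZ}. Our Laurent property is modeled on the upper bounds of \cite{BFZ}, and our shift operators on the symplectic double of \cite{FG}. Noncommutative cluster transformations for bipartite graphs, without quantization, are studied in \cite{GK}. That disk surgery can be iterated indefinitely was shown in \cite{STW} for geodesics on a torus, and by Casals and Gao, using rigid potentials, for the configurations attached to positive braids \cite{CG}. The construction of $\I$ was suggested by the braiding on representations of the groups $GL_d(\F_q)$ \cite{JS}, and by Haiden's map from Legendrian skeins to Hall algebras \cite{Hai}.

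Ekholm, Longhi, Park and Shende obtain skein-valued wall-crossing for families of Lagrangians in cotangent bundles by counting holomorphic curves \cite{ELPS}. Our arguments are algebraic and topological. We do not identify $Z(\mathcal A)$ with a curve count, and Theorem \ref{reddening} concerns isotopy of curves, not of their Legendrian lifts.
\end{remark}

\section{The skein dilogarithm and Dehn twists}\label{sec:dilog}

Simple closed curves will be oriented, noncontractible, framed by $\Sigma$, and taken up to isotopy. We write $\bar C$ for the reverse of $C$. The intersection sign $\epsilon_p(C,D)$ is the sign of the crossing at $p$ when $C$ lies above $D$.

\subsection{Conjugation}
Closed braids in an annulus span a copy of the ring of symmetric functions in variables $x_i$, with the closed Young idempotents as Schur functions \cite{AM,Luk}. Let $P_k(C)$ be the $k$-th power sum, inserted along $C$. We use the normalization
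\[
\E(tC)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}t^kP_k(C)}{k(s^k-s^{-k})}=\prod_i\mathcal E(tx_i),
\qquad
\mathcal E(x)=\sum_{k\ge0}\frac{s^{k^2}x^k}{\prod_{j=0}^{k-1}(q^k-q^j)}.
\]
Up to rescaling $t$, this is the series of \cite{ES,SS}; see \cite{Nak}. Note that $\mathcal E(qx)=(1+sx)\mathcal E(x)$.

Suppose a link $L$ meets $C\times[0,1]$ transversely at points $p_1,\dots,p_r$ of distinct heights, with signs $\epsilon_i=\epsilon_{p_i}(C,L)$. Let $L[X^{k_1},\dots,X^{k_r}]$ be the link in which the $i$-th strand makes $k_i$ turns along $C$, at its own height. Extend this notation multilinearly. The Dehn twist is $T_CL=L[X^{\epsilon_1},\dots,X^{\epsilon_r}]$. Versions of the next formula appear in \cite{HSZ,Nak,ELPS}.

\begin{lemma}\label{conjugation}
$\E(tC)^{\pm1}\,L\,\E(tC)^{\mp1}=L[(1+tX)^{\pm\epsilon_1},\dots,(1+tX)^{\pm\epsilon_r}]$.
\end{lemma}

\begin{proof}
The skein of an annulus with one endpoint on each boundary circle is a commutative algebra under nesting. In it, $P_k(C)$ above the straight arc minus $P_k(C)$ below that arc equals $\epsilon(s^k-s^{-k})X^k$ \cite{Mor}. Exponentiating proves the formula for one arc. Near $C$, the link $L$ is a stack of $r$ arcs, and conjugation respects stacking.
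\end{proof}

\subsection{Finite rank}
Let $Sk_N(\Sigma)$ be the skein algebra over $\Q(s)$ of ribbon graphs colored by finite-dimensional type one representations of $U_s(\mathfrak{gl}_N)$. It is graded by $H_1(\Sigma)$, and it is nonzero, as one sees by embedding $\Sigma$ in $S^3$. Coloring by the vector representation gives a homomorphism $\rho_N:Sk(\Sigma)\to Sk_N(\Sigma)$ with $a\mapsto s^N$. It sends $P_k(C)$ and $P_k(\bar C)$ to $C$ colored by the characters $\sum_{i\le N}x_i^k$ and $\sum_{i\le N}x_i^{-k}$. The map $\rho_1$ is specialization to $Lk$.

The determinant representation is invertible and has dimension $1$. Its self-braiding is $s^N$, and its double braiding with a representation of degree $k$ is $q^k$. Hence an embedded multicurve colored by it depends only on its homology class $h$. Calling it $\Delta^h$, we have
\begin{equation}\label{det}
\Delta^h\Delta^{h'}=s^{Nh\cdot h'}\Delta^{h+h'},\qquad \Delta^hL=q^{h\cdot L}L\Delta^h .
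\end{equation}

For a link $L$, let $\omega_N(L)$ be the product of the free homotopy classes of its components, in the polynomial ring on the nontrivial classes, with the trivial class replaced by $N$. The following is proved in Appendix \ref{appendix}.

\begin{proposition}\label{detect}
\begin{enumerate}
\item Fix links $L_1,\dots,L_r$ and let $N$ be large. If $\sum f_i\rho_N(L_i)=0$, with $f_i\in\Q(s)$ regular at $s=1$, then $\sum f_i(1)\omega_N(L_i)=0$.
\item $Sk(\Sigma)$ is free over $\mathcal R$, and $\bigcap_N\ker\rho_N=0$.
\end{enumerate}
\end{proposition}

In particular, simple closed curves which agree in the skein are homotopic, hence isotopic.

\subsection{Twists}
A \emph{marked curve} is a pair $\gamma=(C,c)$ with $C$ simple and $0\ne c\in\Z^n$. We put
\[
\bar\gamma=(\bar C,-c),\qquad \E(\gamma)=\E(y^cC),\qquad \tau_\gamma(D,d)=(T_CD,\ d+(C\cdot D)c).
\]
Let $A_\infty=Sk(\Sigma)[y_1^{\pm1},\dots,y_n^{\pm1}]$. For finite $N$, let $A_N$ be the crossed product of $Sk_N(\Sigma)[y^{\pm1}]$ with \emph{shift operators} $\xi^m$, for $m\in\Hom(\Z^n,\Z)$. These commute with $Sk_N(\Sigma)$ and satisfy
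\[
\xi^m\xi^{m'}=\xi^{m+m'},\qquad y^d\xi^m=q^{m(d)}\xi^my^d .
\]
We abbreviate the last relation as $f(y)\xi^m=\xi^mf(q^my)$. Until the end of Section \ref{sec:mutation} we allow $N=\infty$, in which case statements about $\xi$ and $\Delta$ are omitted. For $\alpha=(h,d)\in H_1(\Sigma)\oplus\Z^n$, put $\Delta^\alpha=y^{Nd}\Delta^h$. In such an exponent, $\gamma$ stands for $([C],c)$.

\begin{construction}\label{twist}
There is an automorphism $\tau_\gamma$ of $A_N$ which fixes the $y_i$ and satisfies
\[
\tau_\gamma(L)=y^{(C\cdot L)c}\,T_CL,\qquad \tau_\gamma(\xi^m)=s^{Nr^2}\xi^m\Delta^{r\gamma}\quad\text{where } r=m(c).
\]
Moreover $\tau_{\bar\gamma}=\tau_\gamma$. If $\delta'=\tau_\gamma\delta$, then $\tau_\gamma\E(\delta)=\E(\delta')$ and $\tau_\gamma\tau_\delta=\tau_{\delta'}\tau_\gamma$.
\end{construction}

\begin{proof}
The first formula defines an automorphism of $Sk_N(\Sigma)[y^{\pm1}]$. By \eqref{det}, $\xi^m\Delta^{r\gamma}$ commutes with $\tau_\gamma(L)$, since the factors $q^{\pm r\,C\cdot L}$ cancel. The relation $\Delta^\gamma\xi^m=q^{Nr}\xi^m\Delta^\gamma$ shows that $\tau_\gamma(\xi^m)$ is multiplicative in $m$. So $\tau_\gamma$ is an automorphism.

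Only the last identity needs further comment. On skeins it follows from $T_CT_D=T_{T_CD}T_C$, where $\delta=(D,d)$. On $\xi^m$, use \eqref{det} and $\tau_\gamma\Delta^\alpha=\Delta^{\alpha+(\gamma\cdot\alpha)\gamma}$. With $r'=m(d)$ and $b=C\cdot D$, both sides give $s^{N(r^2+r'^2+brr')}\xi^m\Delta^{r\gamma+r'\delta'}$.
\end{proof}

The twists permute the homogeneous components of $A_N$ for the joint grading by homology class, $y$-degree and $\xi$-degree. They therefore act term by term on formal series.

\begin{definition}
An element $u\in A_N$ is \emph{regular along} $\gamma$ if the two series
\[
\mu_\gamma^+u=\E(\gamma)\,u\,\E(\gamma)^{-1},\qquad \mu_\gamma^-u=\E(\bar\gamma)^{-1}u\,\E(\bar\gamma)
\]
are finite sums and $\mu_\gamma^+u=\tau_\gamma(\mu^-_\gamma u)$. We write $U_\gamma$ for the set of such $u$.
\end{definition}

\begin{lemma}\label{regular}
\begin{enumerate}
\item $U_\gamma$ is a subalgebra, graded by $y$-degree modulo $\Z c$. A twist $\tau_\delta$ carries $U_\gamma$ and $\mu_\gamma^\pm$ to $U_{\tau_\delta\gamma}$ and $\mu^\pm_{\tau_\delta\gamma}$.
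\item $\mu_\gamma^\pm:U_\gamma\to U_{\bar\gamma}$ is an isomorphism, with inverse $\mu_{\bar\gamma}^\mp$.
\item $U_\gamma$ contains every $y^d$, every link $L$ with all $\epsilon_p(C,L)=+1$, and every $\xi^m$ with $m(c)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $\mu_\gamma^\pm$ and $\tau_\gamma$ are multiplicative and preserve $y$-degree modulo $\Z c$. The rest follows from Construction \ref{twist}.

(2) The twist $\tau_\gamma$ fixes $\E(\gamma)$ and $\E(\bar\gamma)$. So for $u\in U_\gamma$ and $u'=\mu_\gamma^+u$, we have $\mu^-_{\bar\gamma}u'=u$ and $\mu_{\bar\gamma}^+u'=\tau_\gamma u$. Thus $u'\in U_{\bar\gamma}$. Now exchange $\gamma$ and $\bar\gamma$, and note that $\tau_\gamma$ preserves both algebras.

(3) Put $t=y^c$. By Lemma \ref{conjugation}, $\mu_\gamma^+$ inserts $1+tX$ on each strand of $L$ crossing $C$, and $\mu_\gamma^-$ inserts $1+t^{-1}X^{-1}$. The twist $\tau_\gamma$ inserts $tX$, so $L\in U_\gamma$. For $r=m(c)\ge0$, the difference equation for $\mathcal E$ gives
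\begin{equation}\label{shift}
\mu_\gamma^\pm\xi^m=\xi^m\prod_{j=1}^r\prod_{i=1}^N\bigl(1+(s^{2j-1}tx_i)^{\pm1}\bigr).
\end{equation}
The two products differ by the factor $s^{Nr^2}\Delta^{r\gamma}$, as required.
\end{proof}

\section{Mutation of curves and the Laurent property}\label{sec:mutation}

Write $C\to D$ if the two curves have representatives with all $\epsilon_p(C,D)=+1$; disjoint curves qualify. We call $C$ and $D$ \emph{coherent} if $C\to D$ or $D\to C$.

\begin{definition}
A \emph{seed} is a tuple $\sd=(\gamma_1,\dots,\gamma_n)$ of marked curves $\gamma_i=(C_i,c_i)$ whose vectors form a basis of $\Z^n$. For $\epsilon=\pm1$, the seed $\mu_k^\epsilon\sd$ is obtained by replacing $\gamma_k$ by $\bar\gamma_k$, and replacing $\gamma_j$ by $\tau_{\gamma_k}^\epsilon\gamma_j$ whenever $\epsilon\,C_k\cdot C_j>0$. The mutation is \emph{coherent} if $C_k$ is coherent with every $C_j$.
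\end{definition}

For a coherent mutation we have $\mu_k^+\sd=\tau_{\gamma_k}\mu_k^-\sd$, and the inverse mutation $\mu_k^{-\epsilon}$ is again coherent. Put $U(\sd)=\bigcap_iU_{\gamma_i}$.

\begin{theorem}\label{laurent}
For a coherent mutation, $\mu_{\gamma_k}^\epsilon$ restricts to an isomorphism $U(\sd)\to U(\mu_k^\epsilon\sd)$.
\end{theorem}

\begin{proof}
Let $u\in U(\sd)$. By Lemma \ref{regular}(2), $\mu_{\gamma_k}^\epsilon u$ is regular along $\bar\gamma_k$. Fix $j\neq k$. We must show that $\mu^\epsilon_{\gamma_k}u$ is regular along the $j$-th curve of $\mu_k^\epsilon\sd$. The statements for the two signs differ by $\tau_{\gamma_k}$, so we may choose the sign.

Take $\epsilon=+1$ if $C_j\to C_k$. Otherwise $C_j\to\bar C_k$, and we take $\epsilon=-1$. In either case the $j$-th curve is still $\gamma_j$, and $\mu^\epsilon_{\gamma_k}$ is conjugation by a series whose terms lie in $U_{\gamma_j}$, by Lemma \ref{regular}(3). Since $c_k$ has infinite order modulo $\Z c_j$, each homogeneous component of $\mu_{\gamma_k}^\epsilon u$ modulo $\Z c_j$ is a finite sum of products of elements of $U_{\gamma_j}$. Only finitely many components are nonzero, so $\mu_{\gamma_k}^\epsilon u\in U_{\gamma_j}$.

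The inverse mutation gives surjectivity.
\end{proof}

Call a linear form $\lambda:\Z^n\to\R$ \emph{generic} if it is injective. Given a sequence of indices $S=(k_1,\dots,k_\ell)$, we perform the mutations in order, choosing signs as follows. If the $t$-th mutation is at $\gamma=(C,c)$, then $\epsilon_t$ is the sign of $\lambda(c)$. Let $(D_t,d_t)$ be whichever of $\gamma,\bar\gamma$ is positive for $\lambda$. This defines the product $\Phi_S=\Phi_S^\lambda$ of \eqref{product}, in the completion along $\lambda>0$, and a final seed $\sd_S^\lambda$. Running $S$ backwards from $\sd_S^\lambda$ gives the product $\Phi_S^{-1}$.

\begin{corollary}\label{signs}
Let $S$ be coherent for $\lambda$. Then conjugation by $\Phi_S^\lambda$ is an isomorphism $\mu_S^\lambda:U(\sd)\to U(\sd_S^\lambda)$. For any other generic $\nu$, the sequence is coherent for $\nu$, and
\[
\sd_S^\nu=\kappa\,\sd_S^\lambda,\qquad \mu_S^\nu=\kappa\,\mu_S^\lambda,
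\]
where $\kappa$ is a word in twists $\tau_\gamma^{\pm1}$ which does not depend on $N$.
\end{corollary}

\begin{proof}
Induct on the length of $S$, using Theorem \ref{laurent}, Lemma \ref{regular}(1) and $\mu_\gamma^+=\tau_\gamma\mu_\gamma^-$.
\end{proof}

Unless stated otherwise, the initial vectors are the standard basis $e_i$. Every marked curve $(D,d)$ which then arises has $[D]=\sum d_i[C_i]$. We call $\lambda$ \emph{positive} if all $\lambda(e_i)>0$. By sign coherence \cite{GHKK}, the vectors of $\sd_S^\lambda$ are then the usual $c$-vectors, and $\Phi_S\in Sk(\Sigma)[[y]]$. Two sequences \emph{end at the same cluster seed} if their final sets of $c$-vectors agree. A sequence is \emph{reddening} if this set is $\{-e_1,\dots,-e_n\}$.

\section{Lifting identities from the linking skein}

\begin{proposition}\label{newton}
Let $S$ be a coherent sequence starting at any seed, and let $\Phi=\Phi_S^\lambda$. For $m\in\Hom(\Z^n,\Z)$ nonnegative on the vectors of $\sd_S^\lambda$, put
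\[
F_m=\Phi(q^my)^{-1}\Phi(y).
\]
Then $\rho_NF_m$ is a Laurent polynomial in $y$, and its Newton polytope is $N$ times that of $\rho_1F_m$. The coefficient at each vertex has the form $s^k\Delta^h$.
\end{proposition}

\begin{proof}
By Lemma \ref{regular}(3), $\xi^m\in U(\sd_S^\lambda)$. Hence $\Phi^{-1}\xi^m\Phi=\xi^m\rho_NF_m$ lies in $U(\sd)$, and in particular is a finite sum. For any generic $\nu$, Corollary \ref{signs} gives a second expression for it:
\begin{equation}\label{second}
\xi^m\rho_NF_m=(\Phi_S^\nu)^{-1}\,\kappa(\xi^m)\,\Phi_S^\nu .
\end{equation}
The series $\Phi_S^\nu$ is $1$ plus terms on which $\nu>0$. So the $\nu$-lowest term of \eqref{second} is $\kappa(\xi^m)$.

Up to a power of $s$, the twist $\tau_\gamma^{\pm1}$ sends $\xi^m\Delta^\alpha$ to $\xi^m\Delta^{\alpha\pm(m(c)+\gamma\cdot\alpha)\gamma}$. Therefore $\kappa(\xi^m)=s^k\xi^m\Delta^{(h,v)}$, with $(h,v)$ independent of $N$. This is a unit of $y$-degree $Nv$. So the $\nu$-lowest vertex of the Newton polytope is $Nv$, and every vertex is lowest for some generic $\nu$.
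\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $K$ be a convex cone containing the support of $\rho_1\Phi$. It contains the support of each $\rho_1F_m$, hence that of each $\rho_NF_m$ by Proposition \ref{newton}, hence that of $F_m$ by Proposition \ref{detect}(2).

Suppose $\Phi=\sum\Phi_dy^d$ has support outside $K$. Choose $d\notin K$ with $\Phi_d\ne0$ and $\lambda(d)$ least. Compare coefficients of $y^d$ in $\Phi(y)=\Phi(q^my)F_m$. A nonconstant term of $F_m$ could only be paired with a term of $\Phi$ of smaller $\lambda$. Both degrees would then lie in $K$, and so would $d$. Therefore $\Phi_d=q^{m(d)}\Phi_d$. The allowed $m$ span the dual lattice, so some $m(d)\ne0$. This gives $\Phi_d=0$, a contradiction.

(2) Let $S''$ be the reverse of $S'$ followed by $S$. Then $\Phi_{S''}=\Phi_S\Phi_{S'}^{-1}$. Apply (1) with $K=\{0\}$.

(3) For positive $\lambda$, the equality $\Phi_S|_{Lk}=\Phi_{S'}|_{Lk}$ is the quantum dilogarithm identity of \cite[\S5]{Kel} and \cite{KN}, so (2) applies. To pass to other $\lambda$, note that triviality of $\Phi_{S''}$ does not depend on the linear form. Indeed, if $F_m=1$ in \eqref{second}, then lowest terms give $\kappa(\xi^m)=\xi^m$. So each $\rho_N\Phi^\nu_{S''}$ commutes with the shift operators, and equals $1$. Triviality is also unaffected by moving the starting seed of $S''$ by a diffeomorphism or a change of basis of $\Z^n$.
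\end{proof}

\begin{remark}
If $C_1$ and $C_2$ meet once, positively, the sequences $(2,1)$ and $(1,2,1)$ give the pentagon
$\E(y_1C_1)\E(y_2C_2)=\E(y_2C_2)\E(y_1y_2\,T_{C_1}C_2)\E(y_1C_1)$.
\end{remark}

\section{Coherence from a reddening sequence}

We first show that the skein detects coherence.

\begin{lemma}\label{criterion}
Let $C,D$ be simple closed curves. If $\E(tC)^{-1}D\,\E(tC)$ is a polynomial in $t$, then $C$ and $D$ are coherent.
\end{lemma}

\begin{proof}
On a torus or an annulus any two such curves are coherent. Otherwise choose a hyperbolic metric with geodesic boundary, and lift its holonomy to $SL_2(\R)$. We may assume that $C$ and $D$ are distinct geodesics meeting $r\ge1$ times, with signs $\epsilon_1,\dots,\epsilon_r$.

Let $g$ be the holonomy of $D$. Its axis crosses successive lifts of $C$, with holonomies $g_1,g_2,\dots$, where $g_{r+1}=gg_1g^{-1}$. The knot $D[X^{k_1},\dots,X^{k_r}]$ has holonomy $g_1^{k_1}\cdots g_r^{k_r}g$. Write $g_i=x\varpi_i^++x^{-1}\varpi_i^-$, with rank one projectors $\varpi_i^\pm$ and $|x|>1$. By Lemma \ref{conjugation} and Proposition \ref{detect}(1), the function
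\[
\tr\Bigl(\prod_i(1+tg_i)^{-\epsilon_i}\cdot g\Bigr)=\sum_{\eta\in\{\pm1\}^r}\tr(\varpi_1^{\eta_1}\cdots\varpi_r^{\eta_r}g)\prod_i(1+tx^{\eta_i})^{-\epsilon_i}
\]
is a polynomial in $t$. Distinct lifts of $C$ share no endpoint, so $g_i$ and $g_{i+1}$ share no eigenline. Hence every trace on the right is nonzero. If exactly $r_+>0$ of the signs are positive, then $\eta=\epsilon$ gives the only term with a pole of order $r_+$ at $t=-1/x$, and no term has a higher pole. This is impossible, so $D\to C$.
\end{proof}

\begin{lemma}\label{rank one}
Let $\gamma=(C,c)$, $t=y^c$ and $m(c)=1$. Let $G\in1+t\,Sk_N(\Sigma)[[t]]$, with the coefficient of $t^k$ in homology class $k[C]$. Suppose that either
\[
u=G^{-1}\xi^{-m}G\in U_\gamma\qquad\text{or}\qquad u=G\xi^mG^{-1}\in U_{\bar\gamma},
\]
and that $u$ has degree at most $N$ in $t$. Then $G=\E(\gamma)$.
\end{lemma}

\begin{proof}
In the first case, $\mu_\gamma^+u=\xi^{-m}(1+O(t))$. On the other hand $\mu_\gamma^-u$ has degree at most $N$, and $\tau_\gamma$ lowers the degree of each of its terms by $N$. So $\mu_\gamma^+u=\xi^{-m}$. Thus $\E(\gamma)G^{-1}$ commutes with $\xi^m$, and equals $1$.

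In the second case, $\mu_{\bar\gamma}^-u=\xi^m(1+O(t))$ equals $\tau_\gamma^{-1}\mu^+_{\bar\gamma}u$, which has degree at most $0$. So $\E(\gamma)^{-1}G$ commutes with $\xi^m$, and equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reddening}]
Let $S$ be a coherent reddening sequence. Take $\lambda$ positive, and put $\Phi=\Phi_S$ and $F_i=F_{-e_i^*}$. A superscript $(i)$ or $(ij)$ will mean that all variables other than $y_i$, or $y_i,y_j$, are set to zero. Fix $i\ne j$ with $b=C_i\cdot C_j\ge0$.

We need one fact from ordinary cluster theory. At $s=1$, conjugation by $\rho_1\Phi$ is the path-ordered product between the positive and negative chambers of the cluster scattering diagram \cite{GHKK}. Setting variables to zero gives the corresponding product for the full subquiver on the remaining vertices \cite{Mul}. For $\{i,j\}$, this product comes from $\mathcal E(Y_i)\mathcal E(Y_j)$. So at $s=1$,
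\[
\rho_1F_j^{(ij)}=1+Y_j,\qquad \rho_1F_i^{(ij)}=1+Y_i(1+Y_j)^b .
\]
Vertex coefficients are powers of $s$, so setting $s=1$ does not change these Newton polytopes. Setting variables to zero passes to a face. By Proposition \ref{newton}, the polytopes of $\rho_NF_j^{(ij)}$ and $\rho_NF_i^{(ij)}$ are therefore
\begin{equation}\label{polytopes}
N\cdot\operatorname{conv}\{0,e_j\}\qquad\text{and}\qquad N\cdot\operatorname{conv}\{0,e_i,e_i+be_j\}.
\end{equation}

\emph{One variable.} Let $k$ be any index. We have $\Phi^{-1}\xi^{-e_k^*}\Phi\in U_{\gamma_k}$. As $U_{\gamma_k}$ is graded modulo $\Z e_k$, the same holds with $\Phi^{(k)}$ in place of $\Phi$. By \eqref{polytopes}, this element has degree $N$. Lemma \ref{rank one} for all $N$ gives $\Phi^{(k)}=\E(\gamma_k)$.

Let $(C_k',-e_k)$ be the final marked curve with vector $-e_k$. In the same way, $\Phi^{(k)}\xi^{e_k^*}(\Phi^{(k)})^{-1}$ is regular along it, and has degree $N$ by \eqref{shift}. The second case of Lemma \ref{rank one} gives $\Phi^{(k)}=\E(y_k\bar C_k')$. Comparing linear terms, $C_k'=\bar C_k$.

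\emph{Two variables.} By \eqref{polytopes} and Proposition \ref{detect}(2), $F_j^{(ij)}$ does not involve $y_i$. So both $\Phi^{(ij)}$ and $\Phi^{(i)}\Phi^{(j)}$ solve
\[
G(y_i,y_j)=G(y_i,q^{-1}y_j)\,F_j^{(j)},\qquad G(y_i,0)=\Phi^{(i)} .
\]
This recursion has only one solution, so $\Phi^{(ij)}=\E(\gamma_i)\E(\gamma_j)$. The coefficient of $y_i$ in $F_i^{(ij)}$ is then $s^{-1}\E(\gamma_j)^{-1}C_i\,\E(\gamma_j)$. By \eqref{polytopes} it has degree at most $b$ in $y_j$ for every $N$, hence also in $Sk(\Sigma)$. By Lemma \ref{criterion}, $C_i$ and $C_j$ are coherent.

\emph{Iteration.} We have shown that the initial curves are pairwise coherent, and hence so are the final ones. Fix $k$, and let $k'$ be the index at which the final vector is $-e_k$. Then $(k,S,k')$ is a reddening sequence for the quiver mutated at $k$ \cite{Mul}. It is coherent, because coherence depends only on the curves up to a common diffeomorphism. So the hypothesis of the theorem passes to every neighboring seed. By induction, all sequences are coherent.

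Finally, suppose two sequences end at the same cluster seed. Extend both by mutating at the same $c$-vector. Theorem \ref{main}(3), applied before and after this step, shows that the two new dilogarithm factors are equal. So the two curves carrying that vector are isotopic.
\end{proof}

\section{A skein-valued integration map}

In this section $q$ is a prime power, $s=\sqrt q$, skeins have coefficients in $\C[a^{\pm1}]$, and $V,W$ are vector spaces over $\F_q$ of dimensions $v,w$.

\subsection{Flags}
Let $H_d$ be the Hecke algebra, with generators $\sigma_i$ satisfying $\sigma_i-\sigma_i^{-1}=s-s^{-1}$. Finite-dimensional right modules over the $H_d$ form a monoidal category under induction, with a braiding $\beta$ given by positive permutation braids. Since $H_d$ is semisimple, this category is the additive idempotent completion of braids modulo the skein relation. So a graph whose edges and vertices are colored by its objects and morphisms has a value in the skein.

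Let $\fl V$ be the complex vector space with basis the complete flags in $V$. It is a right $H_v$-module: $s\sigma_i$ sends a flag to the sum of the $q$ other flags differing from it only in dimension $i$. This action commutes with $GL(V)$. Flags $V_\bullet$ and $W_\bullet$ concatenate to a flag $V_\bullet*W_\bullet$ in $V\oplus W$ passing through $V$, which gives a module map
\[
\iota_{V,W}:\fl V\otimes\fl W\to\fl{V\oplus W}.
\]
Let $\se_{V,W}$ denote the average over the group $1+\Hom(W,V)\subset GL(V\oplus W)$. The following is a standard consequence of the Bruhat decomposition.

\begin{lemma}\label{flags}
The map $\iota_{V,W}$ is an isomorphism onto the image of $\se_{V,W}$. Put $\pi_{V,W}=\iota_{V,W}^{-1}\se_{V,W}$. The maps $\iota$ and $\pi$ are associative and $GL(V)\times GL(W)$-equivariant, and
\[
\pi_{W,V}\,\iota_{V,W}=s^{-vw}\beta_{V,W}.
\]
\end{lemma}

\begin{proof}
An orbit of $1+\Hom(W,V)$ on flags is determined by the induced flags $V_\bullet$ and $W_\bullet$ on the subspace and the quotient, and by the shuffle $x$ recording when the intersection with $V$ grows. The sum over this orbit is $s^{\ell(x)}(V_\bullet*W_\bullet)\sigma_x$. The $\sigma_x$ form a basis of $H_{v+w}$ over $H_v\otimes H_w$, which proves the first claim. Equivariance is clear. For several summands, every bracketing gives concatenation for $\iota$, and its inverse after averaging over the unipotent radical for $\pi$.

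The orbit of $V_\bullet*W_\bullet$ under the opposite group has $q^{vw}$ elements, and corresponds to the longest shuffle $x$, of length $vw$. So $\se_{W,V}(V_\bullet*W_\bullet)=s^{-vw}(W_\bullet*V_\bullet)\sigma_x$, and $\sigma_x$ is the braid defining $\beta_{V,W}$.
\end{proof}

\subsection{A crossing for every linear map}

\begin{construction}
For $f:V\to W$, let $u(f)=\left(\begin{smallmatrix}1&0\\ f&1\end{smallmatrix}\right)\in GL(V\oplus W)$, and put
\[
\sK(f)=\pi_{V,W}\,u(f)\,\iota_{V,W},\qquad \sR(f)=\beta_{W,V}^{-1}\,\sK(f):\fl V\otimes\fl W\to\fl W\otimes\fl V .
\]
For a representation $M$ of $Q$, define $\I(M)$ by coloring each $C_i$ with $\fl{M_i}$ and placing $\sR(M_p)$ at each double point $p$.
\end{construction}

When $v=w=1$, we have $\sR(0)=\sigma_1^{-1}$, and $\sR(f)=s^{-1}$ for $f\ne0$. So the zero map is a negative crossing, and a nonzero map is a smoothing. Part (2) of the next lemma is then the skein relation.

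\begin{lemma}\label{crossing}
\begin{enumerate}
\item $\sR(f)(g\otimes h)=(h\otimes g)\sR(h^{-1}fg)$ for $g\in GL(V)$ and $h\in GL(W)$.
\item $\sum_f\sR(f)=\beta_{V,W}$.
\item If $\phi:W\to V$ and $1+\phi f$ is invertible, then
\[
\sR(f)=\bigl(1\otimes(1+\phi f)\bigr)\,\sR(f)\,\bigl(1\otimes(1+f\phi)^{-1}\bigr).
\]
\item Let $V=V'\oplus V''$, $W=W'\oplus W''$ and $f_\zeta=\left(\begin{smallmatrix}f'&\zeta\\0&f''\end{smallmatrix}\right)$. Summing over $\zeta:V''\to W'$,
\begin{multline*}
(\pi_{W',W''}\otimes\pi_{V',V''})\sum_\zeta\sR(f_\zeta)\,(\iota_{V',V''}\otimes\iota_{W',W''})\\
=(1\otimes\beta_{W'',V'}^{-1}\otimes1)\bigl(\sR(f')\otimes\sR(f'')\bigr)(1\otimes\beta_{V'',W'}\otimes1).
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is equivariance. For (2), Lemma \ref{flags} gives
\[
\sum_f\sK(f)=q^{vw}\pi_{V,W}\iota_{W,V}\pi_{W,V}\iota_{V,W}=\beta_{W,V}\beta_{V,W}.
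\]
For (3), the maps $\pi_{V,W}$ and $\iota_{V,W}$ absorb upper unipotent matrices, and
\[
\begin{pmatrix}1&\phi\\0&1\end{pmatrix}u(f)=
\begin{pmatrix}1+\phi f&0\\0&1\end{pmatrix}u(f)
\begin{pmatrix}1&0\\0&(1+f\phi)^{-1}\end{pmatrix}
\begin{pmatrix}1&(1+\phi f)^{-1}\phi\\0&1\end{pmatrix}.
\]

For (4), number the summands $V',V'',W',W''$ as $1,2,3,4$, and let $k=\dim V''\dim W'$. Let $\se$ be the average over $1+\Hom(V'',W')$. It commutes with $u(f_0)$, so $\sum_\zeta u(f_\zeta)=q^k\se\,u(f_0)\,\se$. Lemma \ref{flags}, applied to the two middle summands, gives
\[
\se\,\iota_{1234}=s^{-k}\iota_{1324}\,\beta_{23},\qquad \pi_{1234}\,\se=s^{-k}\beta_{32}\,\pi_{1324}.
\]
Also $u(f_0)=u(f')\oplus u(f'')$, so $\pi_{1324}u(f_0)\iota_{1324}=\sK(f')\otimes\sK(f'')$. Hence
\[
\pi_{1234}\sum_\zeta u(f_\zeta)\,\iota_{1234}=\beta_{32}\bigl(\sK(f')\otimes\sK(f'')\bigr)\beta_{23}.
\]
By naturality of the braiding, the left side of (4) is this map followed by the inverse of the cabled crossing $\beta_{32}(\beta_{31}\otimes\beta_{42})\beta_{41}$. That is the right side.
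\end{proof}

By (1), $\I(M)$ depends only on the isomorphism class of $M$.

\subsection{Extensions}
Let $M',M''$ be representations of $Q$. A choice of $\zeta_p:M_i''\to M_j'$ for each arrow $p:i\to j$ defines an extension $M_\zeta$ on the spaces $M_i'\oplus M_i''$, with subrepresentation $M'$.

\begin{proposition}\label{extensions}
If $\Hom(M',M'')=0$, then $\sum_\zeta\I(M_\zeta)=\I(M'')\,\I(M')$.
\end{proposition}

\begin{proof}
The double points cut the curves into edges. For each edge $e\subset C_i$, choose $\eta_e\in\Hom(M_i'',M_i')$. Let $J(\eta)$ be the sum over $\zeta$ of the diagrams $\I(M_\zeta)$, with the operator $1+\eta_e$ inserted on each edge $e$. We want to compute $J(0)$.

First average over all $\eta$. This puts $\se=\iota\pi$ on every edge, and so splits the edge into a primed and a double-primed strand. By Lemma \ref{crossing}(4), we obtain the diagrams of $M'$ and $M''$ running in parallel, with the double-primed strand on top wherever the two cross. Thus the average of $J$ is $\I(M'')\I(M')$.

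It remains to show that $J$ is constant. By Lemma \ref{crossing}(1), sliding an operator $1+\eta_e$ through a double point $p$ only translates the summation variable $\zeta_p$. So $J$ depends only on the sums $\eta_i=\sum_{e\subset C_i}\eta_e$. Next, apply Lemma \ref{crossing}(3) at $p:i\to j$, with $\phi\in\Hom(M_j'',M_i')$. Here $\phi f_\zeta=\phi M_p''$ and $f_\zeta\phi=M_p'\phi$ do not depend on $\zeta$. So $J$ is invariant under the simultaneous translation
\[
\eta_i\mapsto\eta_i+\phi M_p'',\qquad \eta_j\mapsto\eta_j-M_p'\phi .
\]
A tuple $(h_i:M_i'\to M_i'')$ annihilates all these translations under the trace pairing exactly when $M_p''h_i=h_jM_p'$ for all $p$, that is, when it lies in $\Hom(M',M'')$. This space is zero, so the translations span $\bigoplus_i\Hom(M_i'',M_i')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integration}]
Let $G_d=\prod GL_{d_i}(\F_q)$. We may write $Z(\mathcal A)$ as a sum over all tuples of matrices of dimension $d$ lying in $\mathcal A$, with $|G_d|$ in place of $|\Aut M|$.

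(1) In the linking skein, a module is replaced by its largest quotient on which each $\sigma_i$ acts by $s$. For $\fl V$ this is one-dimensional, given by the sum of coefficients. The maps $\iota$, $\pi$ and $u(f)$ preserve that sum, so $\sK(f)$ becomes $1$. All crossings are then negative, and $\I(M)y^d$ becomes $s^{-\sum_{p:i\to j}d_id_j}Y^d$.

(2) By Lemma \ref{crossing}(2), summing over all matrices makes each crossing positive. Consider the closure of $\fl{\F_q^k}$, as a symmetric function. Its coefficient of $\prod x_i^{k_i}$ is the dimension of the subspace on which the generators of $\bigotimes H_{k_i}$ act by $s$. This is the number of partial flags of that type, namely
\[
|GL_k(\F_q)|\Big/\Bigl(q^{\sum_{i<j}k_ik_j}\prod_i|GL_{k_i}(\F_q)|\Bigr).
\]
Multiplying by $s^{k^2}t^k/|GL_k(\F_q)|$ and summing over $k$ gives $\prod_i\mathcal E(tx_i)=\E$.

(3) Since $\Hom(\mathcal A,\mathcal B)=0$, an object of $\mathcal A*\mathcal B$ has exactly one subobject in $\mathcal A$ with quotient in $\mathcal B$. For $d=d'+d''$, the number of graded subspaces of dimension $d'$ is
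\[
|G_d|\big/\bigl(|G_{d'}|\,|G_{d''}|\,q^{\sum d_i'd_i''}\bigr).
\]
For each, we sum over $M'$, $M''$ and $\zeta$, and apply Proposition \ref{extensions}. The weights match, since $s^{\sum d_i^2}q^{-\sum d_i'd_i''}=s^{\sum d_i'^2}s^{\sum d_i''^2}$. Potentials do not affect the argument, because the trace of a potential on $M_\zeta$ is the sum of its traces on $M'$ and $M''$.
\end{proof}

\section{Acyclic quivers}

Suppose the $C_i$ are simple, and all intersections of $C_i$ with $C_j$ are positive for $i<j$. Every acyclic quiver arises this way, by plumbing annuli. The sequence $(n,\dots,1)$ just reverses the curves one at a time. It is coherent and reddening, so by Theorem \ref{reddening} all sequences are coherent. By Theorem \ref{integration}(2), its product is
\[
\Theta=\E(y_1C_1)\cdots\E(y_nC_n)=Z(\rep Q).
\]
Recall that $M$ is \emph{exceptional} if $\operatorname{End}M=\F_q$ and $\operatorname{Ext}^1(M,M)=0$. Write $\add M=\{M^{\oplus k}:k\ge0\}$.

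\begin{theorem}\label{acyclic}
For any stability condition, let $\mathcal S_\varphi$ consist of $0$ and the semistable representations of phase $\varphi$. Then, with phases increasing from left to right,
\[
\E(y_1C_1)\cdots\E(y_nC_n)=\prod_\varphi Z(\mathcal S_\varphi).
\]
If $M$ is exceptional of dimension $d$, there is a simple closed curve $C_d$, independent of $q$, with
\[
Z(\add M)=\E(y^dC_d).
\]
\end{theorem}

\begin{proof}
The first formula is Theorem \ref{integration}(3) applied to Harder--Narasimhan filtrations.

For the second, take $\lambda$ positive. We recall the relation between mutation and tilting \cite{Nag,KQ,NC}. Each sequence $S$ determines a torsion pair $(\mathcal T_S,\mathcal F_S)$ in $\rep Q$, with $\mathcal T_\emptyset=0$. Dimension vectors in $\mathcal F_S$ are nonnegative combinations of the final $c$-vectors, and those in $\mathcal T_S$ are nonpositive combinations. Mutating at a positive $c$-vector $d$ replaces $\mathcal T_S$ by $\mathcal T_S*\add M$, where $M\in\mathcal F_S$ is exceptional of dimension $d$. Mutating at a negative one is the inverse of such a step. Every exceptional representation occurs.

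By Theorem \ref{integration}(1), $Z(\add M)|_{Lk}=\mathcal E(Y^d)$. Induction on $S$ now shows that, in the linking skein and for every $q$,
\[
\Phi_S=Z(\mathcal T_S),\qquad \Theta\,\Phi_S^{-1}=Z(\mathcal F_S).
\]
Choose a linear form $\theta$ positive on the final $c$-vectors, and let $K_\pm=\{\pm\theta>0\}\cup\{0\}$. Both $\Phi_S$ and $\Theta\Phi_S^{-1}$ are products along coherent sequences. By Theorem \ref{main}(1), they are supported in $K_-$ and $K_+$ already in the HOMFLYPT skein. Thus
\[
\Theta=(\Theta\Phi_S^{-1})\cdot\Phi_S=Z(\mathcal F_S)\cdot Z(\mathcal T_S)
\]
are two factorizations into series with constant term $1$, supported in $K_+$ and $K_-$. They coincide, since $K_+\cap K_-=\{0\}$. So $\Phi_S=Z(\mathcal T_S)$ for every $S$. Comparing this equality before and after a mutation at $(C_d,d)$ gives the result.
\end{proof}

The factorization of $\Theta$ into series supported on the successive phases exists and is unique over $\mathcal R$. So each $Z(\mathcal S_\varphi)$ is the value at $s=\sqrt q$ of a single series defined over $\mathcal R$. As $Sk(\Sigma)$ is free, identities valid at all prime powers hold over $\mathcal R$. For a Dynkin quiver and a generic stability condition, each nonzero $\mathcal S_\varphi$ is $\add M$ with $M$ exceptional. We conclude:

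\begin{corollary}
For every Dynkin quiver and every generic stability condition,
\[
\E(y_1C_1)\cdots\E(y_nC_n)=\prod_{d}\E(y^dC_d)\quad\text{in }Sk(\Sigma)[[y]],
\]
where $d$ runs over the dimension vectors of stable representations, in order of increasing phase.
\end{corollary}

\appendix

\section{Finite rank specializations detect the skein}\label{appendix}

\begin{lemma}\label{span}
$Sk(\Sigma)$ is spanned by links which have no contractible components and have pairwise distinct multisets of free homotopy classes.
\end{lemma}

\begin{proof}
For surfaces with boundary, see \cite{Prz,Lie}. In particular, the skein of an annulus is spanned by monomials in fixed knots $A_k$, where $A_k$ winds $k\ne0$ times \cite{Tur}. For closed surfaces we use curve shortening, in the spirit of \cite{HS}.

Give $\Sigma$ a hyperbolic or flat metric. Lift the primitive unoriented closed geodesics to pairwise disjoint knots. On the torus, take one geodesic of each slope, and give each slope its own constant height. Cabling finitely many of these knots by monomials in the $A_k$ gives links as in the statement. Their span $B$ contains every satellite of the chosen knots.

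Suppose $B\ne Sk(\Sigma)$. Let $\ell$ be the infimum of the lengths of link diagrams not in $B$. Among such diagrams of length less than $\ell+1/i$, choose $D_i$ with fewest crossings, and then fewest components. Smoothing a crossing lands in $B$, so crossing changes do not alter $D_i$ modulo $B$.

Fix $r>0$ below the injectivity radius. A component of $D_i$ of length at most $r$ could, after crossing changes, be removed as an unknot lying above the rest. So there is no such component. A subarc of length at most $r$ can likewise be lifted above the rest, unknotted, and replaced by a geodesic segment, at the cost of a power of $a$. The result is not in $B$, so it has length at least $\ell$. Hence each such subarc is within $1/i$ of minimizing length.

By Arzel\`a--Ascoli, a subsequence of the $D_i$ converges to a finite union of closed geodesics. For large $i$, each component of $D_i$ lifts to a thin ribbon around the knot chosen over its limit. On the torus, use parallel ribbons at the height assigned to the slope, and slide them together. So after crossing changes $D_i$ is a satellite of the chosen knots, a contradiction.
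\end{proof}

\begin{lemma}\label{handlebody}
Given finitely many conjugacy classes in $\pi_1\Sigma$, there is an embedding of $\Sigma\times[0,1]$ in a handlebody in which they remain distinct.
\end{lemma}

\begin{proof}
If $\Sigma$ has boundary, then $\Sigma\times[0,1]$ is a handlebody. If $\Sigma$ is closed, there is a homomorphism to a free group which keeps the classes distinct. For the torus this is clear. In higher genus $\pi_1\Sigma$ is a tower over a free group, and Louder and Touikan prove that any finite set of pairwise non-conjugate elements of such a tower stays pairwise non-conjugate in some free quotient \cite{LT}.

Represent the homomorphism by a map to a wedge of circles. Compress $\Sigma$ along the preimages of one regular point on each circle, and fill the resulting surfaces with handlebodies. This gives a handlebody with boundary $\Sigma$ through which the homomorphism factors.
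\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
(1) By Lemma \ref{handlebody}, we may work in a handlebody $H$ of genus $g$, in which the classes that occur, together with the trivial class, remain distinct. Quantum holonomy \cite{AGS,BFK} is a linear map $Sk_N(H)\to\mathcal O_s(GL_N)^{\otimes g}$. It takes links into the integral form, and at $s=1$ sends a link to the product of the trace functions of its components. So it suffices to know that the traces of distinct nontrivial conjugacy classes $w_1,\dots,w_k$ in a free group are algebraically independent on $GL_N^g$ for large $N$.

We recall why. Let $\mathcal X_N\subset\C^k$ be the Zariski closure of the set of vectors $(\tr\varrho(w_i)-N)_i$, for $\varrho$ of dimension $N$. Direct sums give $\mathcal X_N+\mathcal X_{N'}\subset\mathcal X_{N+N'}$. These irreducible varieties therefore increase, and stabilize to a variety closed under addition, which must be a linear subspace. Free groups are conjugacy separable, so $1,w_1,\dots,w_k$ are pairwise non-conjugate in some finite quotient. The characters of that quotient show that the subspace is $\C^k$.

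(2) Take a nontrivial $\mathcal R$-linear combination of the links of Lemma \ref{span}. For large $N$, its nonzero coefficients stay nonzero at $a=s^N$. Multiply by a power of $s-1$ so that all are regular at $s=1$ and one is nonzero there. By (1), its image under $\rho_N$ is nonzero. This proves both claims.
\end{proof}

\end{document}
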